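\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,lmodern,amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=\textup{(\alph*)},leftmargin=0.9cm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Kbar}{\overline K}
\newcommand{\defit}[1]{\textsf{#1}}
\newcommand{\imp}[2]{\smallskip\noindent\textup{(#1)}$\,\Rightarrow\,$\textup{(#2)}:}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\chr}{char}

\title[B\'ezivin groups and finite quotients]{B\'ezivin groups and finite quotients: a short proof of the Puch--Smertnig theorem}
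\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Puch and Smertnig proved that an arithmetic condition on matrix entries, the B\'ezivin property, characterizes the linear groups that factor through monomial representations. Their proof relies on the finiteness theorem for unit equations and, in positive characteristic, on a theorem of Derksen and Masser.

We give a short proof that needs neither. A B\'ezivin group has very small congruence quotients, and this forces fixed powers of its elements to commute. The argument covers all fields and, in characteristic zero, groups that are not finitely generated. It also yields the companion theorem on finitely generated spectrum. The refinements concerning automatic power-splitting and the exact ambiguity of weighted automata follow from one further lemma about a single recurrence sequence. That lemma is the only place where unit equations appear.
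\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Given a finitely generated group $\Gamma\le\Q^\times$ and a bound $M$, some integer is not a sum of at most $M$ elements of $\Gamma$. There are two ways to see this, and both work over number fields.
\begin{itemize}
\item One can use \emph{unit equations}, as Jarden and Narkiewicz \cite{JN07} and Hajdu \cite{Haj07} did.
\item One can use \emph{congruences}. For suitable $n$ the exponent of $(\Z/n\Z)^\times$ is tiny compared to $n$ \cite{EPS91}, so the sums in question miss most residue classes. This is the method of \'Ad\'am, Hajdu, and Luca \cite{AHL09} and of Pollack \cite{Pol17}.
\end{itemize}
The statement can be read as one about the entries of the matrices $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$. Puch and Smertnig \cite{PS24} used the first method to determine all linear groups whose entries are bounded sums of this kind. We show that the second method proves their theorem with much less effort.

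\subsection*{Linear groups}
Let $K$ be a field with algebraic closure $\Kbar$. For $\Gamma\le K^\times$ put $\Gamma_0=\Gamma\cup\{0\}$, and write $M\cdot\Gamma_0$ for the set of sums of $M$ elements of $\Gamma_0$. A set of matrices is \defit{B\'ezivin} if all its entries lie in one set $M\cdot\Gamma_0$ with $\Gamma$ finitely generated, and \defit{P\'olya} if $M=1$ is possible. The word \defit{locally} refers to all finitely generated subgroups.

We call $K$ \defit{power-splitting} for a set of matrices if each of their eigenvalues has a positive power in $K$, and \defit{uniformly power-splitting} if one exponent $N$ serves for all eigenvalues. A finite-dimensional representation is \defit{monomial} if it permutes the lines spanned by the vectors of some basis.

\begin{theorem}[{\cite[Theorem 1.1]{PS24}}]\label{t:main}
Let $G\le\GL_d(K)$, where $\chr K=0$ or $G$ is finitely generated. The following are equivalent.
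\begin{enumerate}
\item A conjugate of $G$ in $\GL_d(K)$ is locally P\'olya, and $K$ is uniformly power-splitting for $G$.
\item $G$ is locally B\'ezivin, and $K$ is uniformly power-splitting for $G$.
\item The representation $K^d$ of $G$ is an epimorphic image of a monomial representation over $K$.
\item Some subgroup of finite index in $G$ is simultaneously diagonalizable over $K$.
\end{enumerate}
\end{theorem}

The substance lies in (b)$\,\Rightarrow\,$(d). The complete proof is in Sections \ref{s:prelim}--\ref{s:char}.

\begin{remark}
The proof in \cite[Sections 5--7]{PS24} applies unit equations to products $A^{n_0}B_1A^{n_1}\cdots B_lA^{n_l}$ in order to bound the number of nonzero terms in block products. It then refines eigenspace decompositions repeatedly, and treats infinitely generated groups by a compactness argument.

In characteristic zero, Corvaja, Demeio, Rapinchuk, Ren, and Zannier \cite[Theorem 1.13]{CDRRZ23} obtained a closely related theorem on groups with a purely exponential parametrization, sharpening \cite{CRRZ22}. They use height estimates coming from the subspace theorem, and generic elements.

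Recently Guttenberg, Lhote, Shirmohammadi, and Worrell \cite{GLSW26} removed unit equations from the characterization of P\'olya series over $\Q$. Their result concerns $M=1$ and allows singular matrices. It is proved by a different method, based on P\'olya's univariate theorem and a Burnside theorem for quotient semigroups.
\end{remark}

A group has \defit{finitely generated spectrum} if its eigenvalues lie in a finitely generated subgroup of $\Kbar^\times$. The second main theorem of Puch and Smertnig also follows without unit equations (Section \ref{s:spec}).

\begin{theorem}[{\cite[Theorem 1.3]{PS24}}]\label{t:block}
Let $G\le\GL_d(K)$, where $\chr K=0$ or $G$ is finitely generated. The following are equivalent.
\begin{enumerate}
\item $G$ has locally finitely generated spectrum, and $K$ is uniformly power-splitting for $G$.
\item The representation $K^d$ of $G$ is an epimorphic image of a block-triangular representation over $K$ with monomial diagonal blocks.
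\end{enumerate}
\end{theorem}

\subsection*{Semigroups and automata}
Puch and Smertnig refine Theorem \ref{t:main} in several ways. They allow semigroups, they drop the power-splitting hypothesis in the finitely generated case, and they determine the optimal ambiguity of an invertible weighted automaton. We prove these refinements in Sections \ref{s:semi} and \ref{s:wfa}. Passing to semigroups is elementary. For the other two we do use unit equations, through the one-variable Lemma \ref{l:unit}. Theorems \ref{t:main} and \ref{t:block} do not depend on it.

\subsection*{Proofs}
If the units of a finite ring have exponent dividing $L$, then a B\'ezivin group has at most $L^C$ elements after reduction to that ring. In characteristic zero, we reduce modulo many primes $p$ with $p-1\mid L$. The image is too small to have order divisible by all of them. So one of the reductions has order prime to $p$, and Jordan's theorem applies to it. In positive characteristic, we reduce modulo powers of $t$ in $\F_q[[t]]$. There, two noncommuting diagonalizable matrices congruent to the identity would produce too many distinct commutators. Either way, fixed powers of the group elements commute, and the Burnside--Schur theorem finishes the proof.

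The choice of moduli in Lemma \ref{l:primes} is a version of Pollack's \cite[Lemma 1.2]{Pol17}. Reduction to finite fields is a standard device for linear groups \cite{Weh73}, and comparing the order of a finite quotient with its exponent is familiar from work on bounded generation and index growth \cite{ALP03,LS03}. The conjugation action in Lemma \ref{l:linear}, the use of induced representations, and the trace argument in Section \ref{s:spec} are as in \cite{PS24}, and we reprove what we need. The new part is the proof of Theorem \ref{t:powers}.

\section{Notions and Preliminaries}\label{s:prelim}

Semigroups are nonempty, and $\langle S\rangle$ denotes the \emph{group} generated by $S\subseteq\GL_d(K)$. A semigroup has a property locally if its finitely generated subsemigroups have it. For the properties above, this agrees with the earlier definition in the case of groups. Finite unions, sums, and products of sets $M\cdot\Gamma_0$ are contained in sets of the same form. In particular, the B\'ezivin property does not depend on the basis.

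We use three classical theorems.

\begin{theorem}[{Jordan; see \cite[\S36]{CR62}}]\label{t:jordan}
For each $d$ there is $J=J(d)\ge1$ with the following property. If $p$ is a prime and $H\le\GL_d(\F_p)$ has order prime to $p$, then $A^J$ and $B^J$ commute for all $A,B\in H$.
\end{theorem}

The usual form says that a finite subgroup of $\GL_d$ in characteristic zero has an abelian normal subgroup of index at most $j(d)$. It gives the form above with $J=j(d)!$. Indeed, the kernels of $\GL_d(\Z/p^{n+1}\Z)\to\GL_d(\Z/p^n\Z)$ are $p$-groups, so $H$ lifts to $\GL_d(\Z_p)$ by the Schur--Zassenhaus theorem.

\begin{theorem}[{Burnside--Schur; see \cite[\S9]{Lam91}}]\label{t:bs}
A finitely generated torsion subgroup of $\GL_d(K)$ is finite. If $\chr K=0$, every subgroup of finite exponent is finite.
\end{theorem}

\begin{theorem}[Prime ideal theorem \cite{Lan03}]\label{t:pit}
Let $E/\Q$ be a finite Galois extension. The sum of $\log p$ over the primes $p\le x$ that split completely in $E$ is asymptotic to $x/[E:\Q]$.
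\end{theorem}

For $E=\Q$ this is the prime number theorem, equivalently $\log\lcm(1,\dots,y)\sim y$.

The B\'ezivin hypothesis enters through the following count. We apply ring homomorphisms to matrices entrywise.

\begin{lemma}\label{l:count}
Let $S\subseteq\GL_d(K)$ be a finitely generated B\'ezivin semigroup and $G=\langle S\rangle$. There are a finitely generated subring $R_0\subseteq K$ with $G\le\GL_d(R_0)$ and a constant $C>0$ such that
\[
|\rho(G)|\le L^C
\]
whenever $\rho$ is a homomorphism from $R_0$ to a finite commutative ring whose unit group has exponent dividing $L\ge2$.
\end{lemma}

\begin{proof}
Let the entries of $S$ lie in $M\cdot\Gamma_0$, where $\Gamma$ has $r$ generators. Let $R_0$ be generated by $\Gamma$ and by the entries of the generators of $S$ and of their inverses. Then $|\rho(\Gamma_0)|\le L^r+1\le L^{r+1}$, so $|\rho(S)|\le L^{(r+1)Md^2}$. A subsemigroup of a finite group is a subgroup, so $\rho(S)=\rho(G)$.
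\end{proof}

\section{Locally B\'ezivin implies Commuting Powers}\label{s:powers}

\begin{theorem}\label{t:powers}
Let $S\subseteq\GL_d(K)$ be a locally B\'ezivin semigroup, where $\chr K=0$ or $S$ is finitely generated. Let $G=\langle S\rangle$. There is $e\ge1$ such that the matrices $A^e$, for $A\in G$, are diagonalizable over $\Kbar$ and commute with each other.
\end{theorem}

\subsection{Characteristic zero}
We first choose the primes.

\begin{lemma}\label{l:primes}
Let $R$ be a finitely generated domain of characteristic zero and $C>0$. There are an integer $L\ge2$ and a finite set $P$ of primes with $\prod_{p\in P}p>L^C$ such that, for each $p\in P$, we have $p-1\mid L$ and there is a ring homomorphism $\rho_p\colon R\to\F_p$.
\end{lemma}

\begin{proof}
The Nullstellensatz for $R\otimes\Q$ gives a homomorphism $R\to\mathcal O_E[1/s]$, where $E$ is a Galois number field and $s\ge1$. Euler's function satisfies $\sup_m m/\varphi(m)=\infty$, so we can fix $m$ with $m/\varphi(m)>C\,[E:\Q]$. Let $E'$ be obtained from $E$ by adjoining the $m$-th roots of unity. For an integer $y\ge2$, put
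\[
L=m\lcm(1,\dots,y),\qquad P=\{\,p\le my: p\nmid sm,\ p\text{ splits completely in }E'\,\}.
\]
For $p\in P$, reduction modulo a prime of $E$ above $p$ gives $\rho_p$. Moreover $p-1=mj$ with $1\le j\le y$, so $p-1\mid L$. By Theorem \ref{t:pit}, as $y\to\infty$,
\[
\frac{\sum_{p\in P}\log p}{\log L}\longrightarrow\frac{m}{[E':\Q]}\ge\frac{m}{\varphi(m)[E:\Q]}>C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:powers} in characteristic zero]
We may assume $K=\Kbar$. Let $A,B\in G$, let $J=J(d)$ be as in Theorem \ref{t:jordan}, and let $f$ be the product of $x-\lambda$ over the distinct eigenvalues $\lambda$ of $A$. It suffices to show that
\[
X=f(A)\qquad\text{and}\qquad Y=A^JB^J-B^JA^J
\]
both vanish, for then $e=J$ works. Note that $X$ is nilpotent.

Only $A$ and $B$ matter, so we may assume that $S$ is finitely generated. Take $R_0$ and $C$ from Lemma \ref{l:count}. Let $R$ be generated by $R_0$, the coefficients of $f$, and the inverses of all nonzero entries of $X$ and $Y$. Take $L$ and $P$ from Lemma \ref{l:primes}, and let $\rho=(\rho_p)_p\colon R\to\prod_{p\in P}\F_p$. Then
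\[
|\rho(G)|\le L^C<\prod_{p\in P}p.
\]
Hence some $p\in P$ does not divide $|\rho(G)|$, and the quotient $\rho_p(G)$ has order prime to $p$.

Theorem \ref{t:jordan} gives $\rho_p(Y)=0$. Since $\rho_p(A)$ has order prime to $p$, it is diagonalizable over $\overline{\F}_p$. The matrix $\rho_p(X)$ is a nilpotent polynomial in $\rho_p(A)$, so $\rho_p(X)=0$ as well. But nonzero entries of $X$ and $Y$ are units of $R$, which $\rho_p$ cannot kill. Thus $X=Y=0$.
\end{proof}

\subsection{Positive characteristic}
For a matrix over $\F_q((t))$, let $\ord$ denote the least $t$-adic valuation of an entry.

\begin{proof}[Proof of Theorem \ref{t:powers} in characteristic $p>0$]
Take $R_0$ and $C$ from Lemma \ref{l:count}. By Noether normalization, $R_0$ is finite over a polynomial ring over $\F_p$. Send its variables to algebraically independent elements of the uncountable ring $\F_p[[t]]$. This extends to an embedding of $R_0$ into a finite extension of $\F_p((t))$, and by integrality the image lies in the valuation ring. Such an extension is again a Laurent series field. After renaming the uniformizer, we may therefore assume $R_0\subseteq\F_q[[t]]$.

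Put $e=p^d\,|\GL_d(\F_q)|$. Every $e$-th power in $G$ is congruent to $I$ modulo $t$. It is also diagonalizable over the algebraic closure, since the $p^d$-th power of a Jordan block of size at most $d$ is scalar. We show that any $A,B\in G$ with these two properties commute.

Passing to a finite extension and renaming $q$ and $t$ once more, we may assume that the eigenvalues of $A$ and $B$ lie in $\F_q((t))$. They then lie in $1+t\F_q[[t]]$. Write $A=\sum_a\lambda_a(t)P_a$ and $B=\sum_b\mu_b(t)P'_b$, where $P_a$ and $P'_b$ are the projections onto the eigenspaces. For $s$ large enough,
\[
\Phi(x,y)=t^s\sum_{a,b}\lambda_a(x)\mu_b(y)\,(P_aP'_b-P'_bP_a)
\]
is a matrix over $\F_q[[t,x,y]]$. Since $\lambda_a(0)=\mu_b(0)=1$ and $\sum P_a=\sum P'_b=I$, we have $\Phi(0,y)=\Phi(x,0)=0$. By Frobenius,
\begin{equation}\label{e:frob}
\Phi(t^k,t^l)=t^s(A^kB^l-B^lA^k)\qquad\text{whenever $k$ and $l$ are powers of $q$.}
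\end{equation}

Suppose $AB\ne BA$, so that $\Phi\ne0$. Among the monomials $t^\alpha x^\beta y^\gamma$ occurring in $\Phi$, take the one with $(\gamma,\beta,\alpha)$ lexicographically least. Then $\beta,\gamma\ge1$. Fix a power $Q$ of $q$ larger than $\alpha,\beta,\gamma$, and let $1\le i<j$. Substitute $x=t^{Q^i}$ and $y=t^{Q^j}$. Since $\alpha<Q^i$ and $\alpha+\beta Q^i<Q^j$, the chosen monomial becomes a strictly lower power of $t$ than every other monomial of $\Phi$. By \eqref{e:frob}, the commutator $Z_{ij}=A^{Q^i}B^{Q^j}A^{-Q^i}B^{-Q^j}\in G$ satisfies
\[
\ord(Z_{ij}-I)=\alpha-s+\beta Q^i+\gamma Q^j.
\]
For $1\le i<j\le n$ these are $\binom n2$ distinct integers below $Q^{n+1}$, by uniqueness of base $Q$ expansions. So the chain of subgroups $G_k=\{Z\in G: Z\equiv I\bmod t^k\}$, for $0\le k\le Q^{n+1}$, has at least $\binom n2$ proper steps. On the other hand, the units of $\F_q[[t]]/(t^{Q^{n+1}})$ have exponent dividing $(q-1)Q^{n+1}$. Lemma \ref{l:count} gives
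\[
2^{\binom n2}\le(G:G_{Q^{n+1}})\le\big((q-1)Q^{n+1}\big)^C,
\]
which is false for large $n$.
\end{proof}

\section{Characterization of Locally B\'ezivin Groups}\label{s:char}

\begin{lemma}[{cf.\ \cite[Proposition 7.2]{PS24}}]\label{l:linear}
Let $G\le\GL_d(K)$ permute the summands of $K^d=V_1\oplus\dots\oplus V_r$. Let $D$ consist of the elements of $G$ that act as a scalar on each $V_i$. Then $D$ is normal, and $G/D$ is a linear group over $K$.
\end{lemma}

\begin{proof}
The group $G$ acts by conjugation on the algebra $\bigoplus_i\End(V_i)$. The centralizer of this algebra in $\End(K^d)$ consists of the maps that are scalar on each $V_i$, so the kernel of the action is $D$.
\end{proof}

\begin{lemma}\label{l:virt}
Let $G\le\GL_d(K)$, where $\chr K=0$ or $G$ is finitely generated. Suppose that for some $e\ge1$ the matrices $A^e$, for $A\in G$, commute and are diagonalizable over $K$. Then $G$ has a normal subgroup of finite index that is simultaneously diagonalizable over $K$.
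\end{lemma}

\begin{proof}
The set of $e$-th powers is stable under conjugation, so $G$ permutes its joint eigenspaces $V_1,\dots,V_r$. The group $D$ of Lemma \ref{l:linear} contains all $e$-th powers. Thus $G/D$ is linear of finite exponent, and it is finite by Theorem \ref{t:bs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The implication (a)$\,\Rightarrow\,$(b) is a change of basis.

\imp bd Take $e$ from Theorem \ref{t:powers} and $N$ from uniform power-splitting. The matrices $A^{eN}$ commute, are diagonalizable, and have their eigenvalues in $K$. Apply Lemma \ref{l:virt}.

\imp da Choose a basis in which the finite-index subgroup $D$ is diagonal. With $N=(G:D)!$ we have $A^N\in D$ for all $A\in G$, which gives uniform power-splitting. If $H\le G$ is finitely generated, then so is its finite-index subgroup $H\cap D$. Write $H=\bigcup_{i=1}^nA_i(H\cap D)$. Each entry of an element of $H$ is an entry of some $A_i$ times a diagonal entry of an element of $H\cap D$. Hence $H$ is P\'olya.

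\imp dc Let $v_1,\dots,v_d$ be a basis of common eigenvectors of $D$. The lines $KAv_j$, for $A\in G$, are finite in number and are permuted by $G$. So $G$ acts monomially on their external direct sum $W$, and summation $W\to K^d$ is an equivariant surjection.

\imp cd The subgroup fixing each coordinate line of the monomial representation has finite index. The nonzero images of these lines are common eigenlines of this subgroup, and they span $K^d$.
\end{proof}

The known link with bounded generation now gives short proofs of results of \cite{CDRRZ23} in characteristic zero and of \cite{ALP03} in positive characteristic.

\begin{corollary}
Let $G=\langle A_1\rangle\cdots\langle A_n\rangle$ be a subgroup of $\GL_d(K)$. If $\chr K=0$, assume that each $A_i$ is diagonalizable over $\Kbar$. Then a subgroup of finite index in $G$ is simultaneously diagonalizable over $\Kbar$.
\end{corollary}

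\begin{proof}
In any characteristic, each $A_i$ has a diagonalizable power. So each $\langle A_i\rangle$ is B\'ezivin over $\Kbar$, and so is their product. Apply Theorem \ref{t:main} over $\Kbar$.
\end{proof}

\section{Characterization of Locally Finitely Generated Spectrum}\label{s:spec}

\begin{proof}[Proof of Theorem \ref{t:block}]
(a)$\,\Rightarrow\,$(b): Let $\sigma$ be a composition factor of the representation $\Kbar^d$. By Burnside's theorem on irreducible matrix groups \cite[\S27]{CR62}, finitely many matrices $\sigma(B_k)$ with $B_k\in G$ span the full matrix algebra. The trace form is nondegenerate, so each entry of $\sigma(A)$ is a fixed linear combination of the traces $\Tr\sigma(AB_k)$. As $A$ runs through a finitely generated subgroup, these traces are sums of at most $d$ elements of a fixed finitely generated subgroup of $\Kbar^\times$. Thus $\sigma(G)$ is locally B\'ezivin over $\Kbar$.

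Apply Theorem \ref{t:powers} to each $\sigma(G)$, and let $e$ be a common multiple of the resulting exponents and of $N$. Then the matrices $A^e$ are simultaneously triangularizable over $\Kbar$, with eigenvalues in $K$. They have a common eigenvector over $\Kbar$, and hence one over $K$, because the linear equations for it are defined over $K$. The span $V_1\ne0$ of all their common eigenvectors in $K^d$ is $G$-invariant. Repeating the argument in $K^d/V_1$, we obtain a chain of $G$-invariant subspaces such that Lemma \ref{l:virt} applies to each successive quotient.

Consequently a subgroup $D$ of finite index stabilizes a complete flag $U_1\subset\dots\subset U_d=K^d$. The induced module $KG\otimes_{KD}K^d$ maps onto $K^d$ and is filtered by the submodules $KG\otimes_{KD}U_j$. The successive quotients are induced from one-dimensional representations, so they are monomial.

\imp ba A normal subgroup $D$ of some finite index $N$ acts by triangular matrices in the covering representation, with diagonal characters $\chi_i\colon D\to K^\times$. Each eigenvalue $\lambda$ of $A\in G$ satisfies $\lambda^N=\chi_i(A^N)\in K$ for some $i$. If $H\le G$ is finitely generated, the groups $\chi_i(H\cap D)$ generate a finitely generated group. Its preimage under the $N$-th power map of $\Kbar^\times$ is finitely generated too, and contains the eigenvalues of $H$.
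\end{proof}

\section{Semigroups and Power-Splitting}\label{s:semi}

We turn to the refined form of Theorem \ref{t:main}, which is \cite[Theorem 3.1 and Corollaries 3.2, 3.3]{PS24}. Conditions (d) and (e) below express what is there called weakly epimonomial and locally epimonomial.

\begin{theorem}\label{t:semi}
Let $K$ be any field, $S\subseteq\GL_d(K)$ a semigroup, and $G=\langle S\rangle$. The following are equivalent.
\begin{enumerate}
\item A conjugate of $S$ in $\GL_d(K)$ is locally P\'olya.
\item $S$ is locally B\'ezivin.
\item $S$ is locally B\'ezivin over an extension field of $K$, and $K$ is power-splitting for $S$.
\item $S$ permutes the summands of a decomposition $K^d=V_1\oplus\dots\oplus V_r$, and each element of $S$ has a positive power that is scalar on every $V_i$.
\item Every finitely generated subgroup of $G$ has a subgroup of finite index that is simultaneously diagonalizable over $K$.
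\end{enumerate}
Suppose they hold. If $S$ is finitely generated, or if $\chr K=0$ and $K$ is uniformly power-splitting for $S$, then $G$ satisfies the conditions of Theorem \ref{t:main}.
\end{theorem}

\begin{lemma}\label{l:schreier}
If $D$ is a normal subgroup of finite index $n$ in $G=\langle S\rangle$, then $S\cap D$ generates the group $D$.
\end{lemma}

\begin{proof}
Since $S$ maps onto $G/D$, there is a transversal in $S\cup\{I\}$ containing $I$. By Schreier's lemma, $D$ is generated by the elements $TBU^{-1}\in D$ with $B\in S$ and $T,U$ in the transversal. Each of them equals $(TBU^{n-1})(U^n)^{-1}$.
\end{proof}

Only the implication (b)$\,\Rightarrow\,$(c) needs unit equations. A vanishing sum is \defit{non-degenerate} if no nonempty proper subsum vanishes.

\begin{theorem}[Evertse, van der Poorten--Schlickewei; Derksen--Masser]\label{t:unit}
Let $F$ be a field, $\Lambda\le F^\times$ finitely generated, and $s\ge2$. Let $\Sigma$ be the set of all quotients of two terms in non-degenerate vanishing sums of at most $s$ elements of $\Lambda$. If $\chr F=0$, then $\Sigma$ is finite. If $\chr F=p$, there are a finite set $\Theta\subseteq F^\times$ and an integer $c$ such that each element of $\Sigma$ is a product of at most $c$ factors $\theta^{p^f}$, with $\theta\in\Theta$ and $f\ge0$.
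\end{theorem}

For the first case see \cite[Chapter 6]{EG15}. The second follows by writing out the Frobenius orbits of \cite[Theorem 3]{DM12} in coordinates, over the subfield generated by $\Lambda$. The next lemma is a one-variable form of \cite[Lemma 5.3 and Proposition 6.4]{PS24}, and uses their density argument.

\begin{lemma}\label{l:unit}
Let $\Gamma\le F^\times$ be finitely generated and $c_i,\lambda_i\in F^\times$ for $1\le i\le k$, with no quotient $\lambda_i/\lambda_j$ \textup($i\ne j$\textup) a root of unity. If $\sum_{i=1}^kc_i\lambda_i^n\in M\cdot\Gamma_0$ for all $n\ge1$, then $k\le M$, and each $\lambda_i$ has a positive power in $\Gamma$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be generated by $\Gamma$, $-1$, and all $c_i,\lambda_i$. Take $\Sigma$ from Theorem \ref{t:unit} with $s=k+M+2$. For every homomorphism $\pi\colon\Lambda\to\Z$, the set $\pi(\Sigma)$ has density zero. This is clear in characteristic zero. In characteristic $p$, extend $\pi$ to a homomorphism $F^\times\to\Q$ and multiply it by a positive integer so that $\pi(\Theta)\subseteq\Z$. Then $\pi(\Sigma)$ meets at most $(h|\Theta|+1)^c$ residue classes modulo $p^h-1$, for every $h\ge1$.

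For $i\ne j$, choose $\pi$ with $\pi(\lambda_i/\lambda_j)\ne0$. This shows that the $n$ with $c_i\lambda_i^n/(c_j\lambda_j^n)\in\Sigma$ have density zero. If $\lambda_i$ has no positive power in $\Gamma$, choose $\pi$ with $\pi(\Gamma)=0\ne\pi(\lambda_i)$. This shows that the $n$ with $-c_i\lambda_i^n\in\Sigma\Gamma$ have density zero. Fix $n\ge1$ outside all these sets.

Write $\sum_ic_i\lambda_i^n-\gamma_1-\dots-\gamma_m=0$ with $\gamma_l\in\Gamma$ and $m\le M$, and split this sum into non-degenerate vanishing subsums. Each has at least two terms, and at most one of them is a term $c_i\lambda_i^n$. So each $c_i\lambda_i^n$ shares its subsum with some $-\gamma_l$, with different $l$ for different $i$. Hence $k\le M$ and $-c_i\lambda_i^n\in\Sigma\Gamma$ for all $i$. By the choice of $n$, each $\lambda_i$ has a positive power in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:semi}]
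The implication (a)$\,\Rightarrow\,$(b) is a change of basis, and (e)$\,\Rightarrow\,$(b) is Theorem \ref{t:main} for finitely generated subgroups.

\imp bc Let $A\in S$. By Theorem \ref{t:powers} for the semigroup generated by $A$, some power $B$ of $A$ is diagonalizable over $\Kbar$. Passing to a further power, we may assume that no quotient of distinct eigenvalues of $B$ is a root of unity. Write $B^n=\sum_i\lambda_i^nP_i$. The entries of these matrices lie in some $M\cdot\Gamma_0$ with $\Gamma\le K^\times$ finitely generated. Lemma \ref{l:unit}, applied to a position where $P_i$ has a nonzero entry, shows that $\lambda_i$ has a positive power in $K$.

\imp cd Suppose first that $S$ is finitely generated or $\chr K=0$. Over an algebraically closed extension, Theorem \ref{t:powers} and Lemma \ref{l:virt} give a diagonalizable normal subgroup $D\le G$ of finite index $n$. By Lemma \ref{l:schreier}, the $n$-th power of any eigenvalue of $G$ lies in the group generated by the eigenvalues of $S$. So power-splitting passes from $S$ to $G$, and so does uniform power-splitting. Applying this to finitely generated subsemigroups, we see that $K$ is power-splitting for $G$ in all cases.

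By Theorem \ref{t:powers}, each $A\in G$ now has a positive power that is diagonalizable over $K$. Let $A'$ be such a power with the fewest distinct eigenvalues. All positive powers of $A'$ have the same eigenspaces as $A'$. Hence these eigenspaces depend only on $A$, and $A'$ is a polynomial in each of its positive powers. For $A,B\in G$, suitable powers of $A'$ and $B'$ commute by Theorem \ref{t:powers}, so $A'$ and $B'$ commute. The joint eigenspaces of all the $A'$ form the required decomposition. They are permuted by $G$, because $BA'B^{-1}$ is an admissible choice for $(BAB^{-1})'$.

\imp d{a), (e} Take $D$ from Lemma \ref{l:linear}. The image of $S$ in $G/D$ is a semigroup of elements of finite order. It is therefore a group, and equals $G/D$. By Theorem \ref{t:bs}, the group $H\cap D$ has finite index in every finitely generated $H\le G$. This gives (e). In a basis adapted to the $V_i$, it gives (a) as in the proof of Theorem \ref{t:main}.

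\smallskip
For finitely generated $S$, the last assertion follows from (e). In the other case, $G$ is locally B\'ezivin by (e), and we saw above that uniform power-splitting passes to $G$.
\end{proof}

\section{Application to Automata}\label{s:wfa}

A \defit{weighted automaton} over a finite alphabet $X$ is a triple $(u,\mu,v)$ consisting of a row vector $u$, a monoid homomorphism $\mu\colon X^*\to K^{d\times d}$, and a column vector $v$. Its output on a word $w$ is $u\mu(w)v$, and automata with the same outputs are \defit{equivalent}. It is \defit{minimal} if the vectors $u\mu(w)$ span $K^{1\times d}$ and the vectors $\mu(w)v$ span $K^d$. It is \defit{$M$-ambiguous} if, for every word $x_1\cdots x_l$, the expansion of $u\mu(x_1)\cdots\mu(x_l)v$ in the matrix entries has at most $M$ nonzero terms.

\begin{theorem}[{\cite[Theorem 1.6(1)]{PS24}}]
A minimal automaton $(u,\mu,v)$ with $\mu(X^*)\subseteq\GL_d(K)$ is equivalent to an $M$-ambiguous one if and only if its outputs lie in $M\cdot\Gamma_0$ for some finitely generated $\Gamma\le K^\times$.
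\end{theorem}

\begin{proof}
For necessity, let $\Gamma$ be generated by the nonzero weights of the $M$-ambiguous automaton.

Conversely, by minimality each entry of $\mu(w)$ is a fixed linear combination of outputs $u\mu(w'ww'')v$. So $S=\mu(X^*)$ is B\'ezivin. By Theorem \ref{t:semi}, the group $G=\langle S\rangle$ has a normal subgroup $D$ of finite index that is diagonalizable over $K$. Choose $D$ with as few distinct characters $\chi_j$ on $K^d$ as possible. Then $\chi_i/\chi_j$ has infinite image for $i\ne j$, since otherwise we could pass to the normal core of its kernel.

By Lemma \ref{l:schreier}, finitely many $A_1,\dots,A_m\in S\cap D$ generate the abelian group $D$. For $i\ne j$, the exponent vectors for which $(\chi_i/\chi_j)(A_1^{n_1}\cdots A_m^{n_m})$ is a root of unity form a subgroup of $\Z^m$ of rank less than $m$. Choosing positive exponents outside these subgroups, we get $A\in S\cap D$ such that no $\chi_i(A)/\chi_j(A)$ with $i\ne j$ is a root of unity.

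Write $v=\sum_jv_j$, where the $v_j$ are nonzero eigenvectors for distinct characters $\chi_j$. As in the proof of Theorem \ref{t:main}, the group $G$ acts monomially on the external direct sum $W$ of the finitely many lines $KBv_j$ with $B\in G$. Compose $u$ with the summation map $W\to K^d$, and lift each $v_j$ to the summand $Kv_j$. This gives an equivalent automaton whose nonzero terms for a word $w$ are exactly the nonzero numbers $u\mu(w)v_j$. For all $n\ge1$,
\[
\sum_j\big(u\mu(w)v_j\big)\chi_j(A)^n=u\mu(w)A^nv\in M\cdot\Gamma_0.
\]
By Lemma \ref{l:unit}, at most $M$ of these numbers are nonzero.
\end{proof}

\section{Conclusion and Open Questions}

The group-theoretic content of Theorems \ref{t:main} and \ref{t:block} follows from the size of congruence quotients. Two questions remain.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Can Lemma \ref{l:unit} be proved by congruences? This would remove unit equations from Sections \ref{s:semi} and \ref{s:wfa} too.
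\item The count in Lemma \ref{l:count} applies to semigroups of singular matrices, but our use of it depends on group structure. Can it help with the problem, raised in \cite[Section 11]{PS24}, of describing all finitely generated B\'ezivin semigroups?
\end{enumerate}

\end{document}
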